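\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Robert--Sommeria relaxation equations]{Global solutions and convergence to equilibrium for the Robert--Sommeria relaxation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global existence and convergence to a single Gibbs state are proved for the Robert--Sommeria equations of two-dimensional turbulence, when the vorticity has one sign or has no plateau at a nonzero level. A continuum of vorticity levels is allowed. The initial datum may be an ordinary bounded vorticity field, for which the inverse temperature is undefined, as long as it is not a monotone steady Euler flow. The solution is unique when the initial inverse temperature is defined. The central issue is the degeneracy of the energy constraint.
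\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A two-dimensional inviscid flow draws its vorticity into ever thinner filaments and is commonly observed to end up as a few large vortices. The theory of Miller, Robert, and Sommeria \cite{Mi90,Ro91,RS91} describes the outcome by attaching to each point a probability distribution of vorticity levels; see \cite{BV12} for a survey and \cite{CZD24,RI26} for recent work on the equilibria. Let $\Omega\subset\RR^2$ be a smooth, bounded, simply connected domain, scaled so that $|\Omega|=1$. Let $\pi$ be a probability measure on $K:=[-M,M]$, not a Dirac mass, which records the area occupied by each level. A \emph{state} is a measurable family $\nu=(\nu_x)_{x\in\Omega}$ of probability measures on $K$ with $\int_\Omega\nu_x\,dx=\pi$. Writing $\langle g\rangle(x):=\int_K g(y)\,\nu_x(dy)$, its vorticity, variance, stream function, and velocity are given by
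$$
\omega:=\langle y\rangle,\qquad \vartheta:=\langle (y-\omega)^2\rangle,\qquad -\Delta\psi=\omega,\quad \psi|_{\partial\Omega}=0,\qquad u:=\nabla^\perp\psi .
$$
When $\nu_x=\rho(x,\cdot)\,\pi$ we identify $\nu$ with its density $\rho$, which is non-negative and satisfies $\int_K\rho\,d\pi=\int_\Omega\rho\,dx=1$. The energy and the entropy are
$$
E[\nu]:=\frac12\int_\Omega|\nabla\psi|^2\,dx,\qquad H[\nu]:=\iint\rho\log\rho\ \in[0,\infty],
$$
where $\iint$ is the integral over $\Omega\times K$ with respect to $dx\,d\pi$, and $H[\nu]:=\infty$ if there is no density. The physical mixing entropy is $-H$. The theory selects the minimizers of $H$ at given energy, and the corresponding critical points are the \emph{Gibbs states}, that is, the states of the form
\begin{equation}\label{gibbs}
\rho(x,y)=\frac{e^{\alpha(y)-\beta y\psi(x)}}{\int_K e^{\alpha(z)-\beta z\psi(x)}\,\pi(dz)},\qquad \beta\in\RR,\quad\alpha\in L^\infty(\pi),
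\end{equation}
$\psi$ being the stream function of $\rho$. Their vorticities are steady solutions to the Euler equation.

To describe the approach to equilibrium, Robert and Sommeria \cite{RS92} derived from a principle of maximal entropy production the system
\begin{align}
\partial_t\rho+u\cdot\nabla\rho&=\kappa\dv j,\qquad j:=\nabla\rho+\beta(t)\,(y-\omega)\,\rho\,\nabla\psi, &&x\in\Omega,\label{rs1}\\
j\cdot\mathbf n&=0, &&x\in\partial\Omega,\label{rs2}\\
E[\rho(t)]&=E[\nu_0], \label{rs3}
\end{align}
for $t>0$ and $y\in K$. The eddy diffusivity $\kappa$ is taken here to be a positive constant, and the initial state $\nu_0$ is attained in the sense that
\begin{equation}\label{rs4}
\int_K g\,\rho(t)\,d\pi\longrightarrow\int_K g\,d\nu_{0}\quad\text{in } L^2(\Omega)\text{ as } t\to0,\qquad g\in C(K).
\end{equation}
There is one parabolic equation for each level $y$. The distribution $\pi$, and with it every Casimir invariant, is conserved, and the inverse temperature $\beta(t)$ is the Lagrange multiplier of the constraint \eqref{rs3}. It is given by
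\begin{equation}\label{beta}
\beta=-\frac ND,\qquad N:=\int_\Omega\nabla\omega\cdot\nabla\psi\,dx,\qquad D:=\int_\Omega\vartheta\,|\nabla\psi|^2\,dx .
\end{equation}
These equations serve both as a subgrid model and as an algorithm for computing equilibria \cite{CSR96,RR97,RS92}. Both uses presuppose that solutions exist for all times and converge to a Gibbs state. However, $D$ may vanish. It does so for the most natural initial data, namely the \emph{unmixed} states $\nu_{0,x}=\delta_{\omega_0(x)}$ associated with an ordinary vorticity field $\omega_0$.

The mathematical literature on these equations is short. Mikeli\'c and Robert \cite{MR98} initiated their analysis in the framework of variational solutions, and C.~Rosier and L.~Rosier \cite{RR00} studied a variant with degenerate diffusivity. To our knowledge these works concern vortex patches, and we claim no novelty for the existence of solutions starting from patches which are already mixed. A related scalar equation in the plane, in which a vanishing denominator also occurs, is considered in \cite{CPR09}. We know of no Cauchy theory for a continuum of levels, for unmixed data in $L^\infty(\Omega)$, and of no proof that large solutions converge to a single equilibrium. These are the questions addressed here.

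Our starting point is the way Colli and Lauren\c cot \cite{CL12} handle the area constraint in a phase-field Willmore flow. They assume that the constraint does not degenerate on the constraint set, deduce by compactness that it is uniformly nondegenerate on sublevel sets of the Lyapunov functional, and then bound the multiplier in terms of the dissipation. Two obstacles arise in the present problem. First, the sublevel sets of $H$ are only weakly compact and $D$ is not weakly lower semicontinuous, so that one cannot pass to the limit in $D$. We compute instead the entropy cost of a small variance. Second, an unmixed datum lies in the degenerate set and usually has infinite entropy. We show that, near such a datum, the entropy production is at least $c/D$, which drives the solution away from the degenerate set at a definite rate.

Some terminology is needed to state the results. A pair $(\rho,\beta)$ is \emph{admissible} on $(0,T)$ if $\beta\in L^\infty_{\rm loc}(0,T)$, $\rho$ is measurable, $\rho(t)$ is a state for each $t$, and, for $\pi$-a.e.\ $y$,
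$$
\rho(\cdot,\cdot,y)\in C((0,T);L^2(\Omega))\cap L^2_{\rm loc}(0,T;H^1(\Omega))
$$
solves \eqref{rs1}--\eqref{rs2} in the variational sense. It is a \emph{solution} if \eqref{rs3} and \eqref{rs4} also hold. Next, for $\omega\in L^\infty(\Omega)$ and $\phi\in C_c^\infty(\Omega)$, we set
\begin{equation}\label{ab}
a_\phi[\omega]:=-\int_\Omega\omega\,u\cdot\nabla\phi\,dx,\qquad b_\phi[\omega]:=\int_\Omega\left(\phi\,\omega^2-\omega\,\nabla\psi\cdot\nabla\phi\right)dx .
\end{equation}
These are the distributions $u\cdot\nabla\omega$ and $\nabla\psi\cdot\nabla\omega$ applied to $\phi$. We call $\omega$ \emph{steady} if the first one vanishes, and a \emph{monotone steady flow} if in addition the second one is non-negative or non-positive. The model case is $\omega=F(\psi)$ with $F$ monotone. Finally, our structural assumption reads
\begin{equation}\label{hyp}
\pi\text{ is carried by }[0,M]\text{ or by }[-M,0],\qquad\text{or}\qquad \pi(\{y\})=0\ \text{ for all } y\ne0 .
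\end{equation}
For an unmixed datum, it means that $\omega_0$ has one sign or that its nonzero level sets have measure zero.

\begin{theorem}\label{th:main}
Assume \eqref{hyp} and let $\nu_0$ be a state such that either
\begin{itemize}
\item[(a)] $D[\nu_0]>0$, or
\item[(b)] $\nu_{0,x}=\delta_{\omega_0(x)}$, where $\omega_0\in L^\infty(\Omega)$ is not a monotone steady flow.
\end{itemize}
Then \eqref{rs1}--\eqref{rs4} has a solution on $(0,\infty)$, which is unique in case {\rm(a)}. For every solution on $(0,\infty)$, the map $t\mapsto H[\rho(t)]$ is non-increasing and, for each $\tau>0$, the functions $\beta$, $\rho$, and $1/\rho$ are bounded for $t\ge\tau$. Moreover, there are a Gibbs state $\rho_*$, with energy $E[\nu_0]$ and inverse temperature $\beta_*$, and constants $C,\gamma>0$ such that
\begin{equation}\label{rate}
|\beta(t)-\beta_*|+\sup_{x\in\Omega}\int_K|\rho(t,x,y)-\rho_*(x,y)|\,\pi(dy)\le C\,t^{-\gamma},\qquad t\ge1 .
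\end{equation}
\end{theorem}

No smallness or smoothness of the datum is required, and $\kappa>0$ is arbitrary. The restriction in (b) cannot be dropped: no solution starts from a centred circular patch in a disc, see Remark~\ref{rem:no}. We do not know whether uniqueness holds in case (b).

Since all Gibbs states are stationary, the limit need not minimize $H$. It does once the entropy is close enough to its infimum.

\begin{corollary}\label{co:min}
In the setting of Theorem~\ref{th:main}, let $H_{\min}$ be the infimum of $H$ over the states with energy $E[\nu_0]$. There is $\delta>0$, depending only on $\Omega$, $\pi$, and $E[\nu_0]$, such that $H[\rho_*]=H_{\min}$ whenever $H[\rho(t)]<H_{\min}+\delta$ for some $t>0$.
\end{corollary}

Assumption \eqref{hyp} leaves out, for instance, patches of both signs. Without it we obtain less, namely a weak solution which relaxes to steady Euler flows in finite or infinite time.

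\begin{proposition}\label{pr:gen}
Let $\nu_{0,x}=\delta_{\omega_0(x)}$, where $\omega_0\in L^\infty(\Omega)$ is not steady. There are $T_*\in(0,\infty]$, $\beta\in L^1_{\rm loc}(0,T_*)$, and states $\rho(t)$, $0<t<T_*$, satisfying \eqref{rs3} and \eqref{rs4}, such that, for all $g\in C(K)$ and $\phi\in C^1(\overline\Omega)$, one has $\langle g\rangle\in L^2_{\rm loc}(0,T_*;H^1(\Omega))$ and
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega\langle g\rangle\,\phi\,dx=\int_\Omega\big(\langle g\rangle u-\kappa\nabla\langle g\rangle-\kappa\beta\,\langle(y-\omega)g\rangle\nabla\psi\big)\cdot\nabla\phi\,dx .
\end{equation}
Every weak-$*$ cluster point of $\omega(t)$ as $t\to T_*$ is steady.
\end{proposition}

Section~\ref{sec:prel} contains the lower bound for $D$ on sublevel sets of $H$, together with the linear parabolic theory that we use. In Section~\ref{sec:trunc} we solve a problem in which the denominator in \eqref{beta} is truncated, and estimate its entropy production. The truncation is removed in Section~\ref{sec:exist}. Uniqueness is the subject of Section~\ref{sec:uniq}, and convergence to equilibrium that of Section~\ref{sec:conv}.

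\section{Preliminaries}\label{sec:prel}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|$ for that of $L^2(\Omega\times K,dx\,d\pi)$, and we set
$$
X:=C(\overline\Omega;L^1(\pi)),\qquad \cV:=L^2(\pi;H^1(\Omega)).
$$
By elliptic regularity, $\|\psi\|_{W^{2,4}}\le C\|\omega\|_\infty$. Hence $\nabla\psi$ and $D$ are bounded uniformly over all states, and weak-$*$ convergence of $\omega$ implies uniform convergence of $\nabla\psi$. For $\omega\in H^1(\Omega)\cap L^\infty(\Omega)$, Green's formula gives
\begin{equation}\label{N}
N=\int_\Omega\omega^2\,dx+\int_{\partial\Omega}\omega\,\nabla\psi\cdot\mathbf n\,dS,\qquad\text{so that}\quad |N|\le C_1\ \text{ if }\ |\omega|\le M.
\end{equation}
We take \eqref{N} as the definition of $N$ when $\omega\in C(\overline\Omega)$.

We begin with the counterpart of \cite[Lemma~2.3]{CL12}. The relevant threshold is the Shannon entropy
$$
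h:=\int_K\log\frac1{\pi(\{y\})}\,\pi(dy)\in(0,\infty],
$$
which is infinite unless $\pi$ is purely atomic.

\begin{lemma}\label{le:nondeg}
Assume \eqref{hyp}. Given $e>0$ and $L<h$, there is $m(e,L)>0$ such that $D[\nu]\ge m(e,L)$ for every state with $E[\nu]\ge e$ and $H[\nu]\le L$.
\end{lemma}

\begin{proof}
Otherwise there are states $\rho_k$ with $E[\rho_k]\ge e$, $H[\rho_k]\le L$, and $D[\rho_k]\to0$. Along a subsequence, $\omega_k$ converges weakly-$*$ to some $\omega$ and $\nabla\psi_k\to\nabla\psi$ uniformly. In particular $\omega\not\equiv0$. Set $A:=\{\nabla\psi\ne0\}$. For each $\eta>0$ the integral of $\vartheta_k$ over $\{|\nabla\psi|>\eta\}$ tends to zero, and $\vartheta_k\le M^2$. Also, the derivatives of $\nabla\psi\in H^1(\Omega)$ vanish a.e.\ on its zero set. Therefore
\begin{equation}\label{p1}
\int_A\vartheta_k\,dx\to0\qquad\text{and}\qquad\omega=0\ \text{ a.e. in }\Omega\setminus A .
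\end{equation}

Let $U\subset\Omega$ be any measurable set with $\int_U\vartheta_k\,dx\to0$. The functions $g_k:=\int_U\rho_k\,dx$ take values in $[0,1]$, and we may assume that they converge weakly-$*$ to some $g$ in $L^\infty(\pi)$. We claim that, with the convention $0\cdot\infty=0$,
\begin{equation}\label{p2}
\int_K g(y)\log\frac1{\pi(\{y\})}\,\pi(dy)\le L .
\end{equation}
Cover $K$ by finitely many disjoint intervals $J_l$ whose endpoints are not atoms of $\pi$, discard those with $\pi(J_l)=0$, and put $p_{k,l}(x):=\int_{J_l}\rho_k\,d\pi$. Let $Z_\eta$ be the $\eta$-neighbourhood of the set of endpoints. Since $2\vartheta_k(x)$ is the mean of $|y-z|^2$ for $y$ and $z$ independent with law $\rho_k(x,\cdot)\pi$,
$$
\int_U p_{k,l}(1-p_{k,l})\,dx\le\pi(Z_\eta)+\frac2{\eta^2}\int_U\vartheta_k\,dx .
$$
Letting $k\to\infty$ and then $\eta\to0$, we see that the left-hand side tends to zero. As $|p\log p|\le\sqrt{p(1-p)}$ on $[0,1]$, so does $\int_Up_{k,l}\log p_{k,l}\,dx$. By Jensen's inequality, $\int_K\rho_k\log\rho_k\,d\pi$ is non-negative and not smaller than $\sum_lp_{k,l}\log(p_{k,l}/\pi(J_l))$. Integrating over $U$ and letting $k\to\infty$, we obtain
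$$
\sum_l\log\frac1{\pi(J_l)}\int_{J_l}g\,d\pi\le L .
$$
Fatou's lemma gives \eqref{p2} as the length of the intervals tends to zero.

If $\pi$ has no nonzero atom, we take $U=A$. By \eqref{p2}, $g=0$ $\pi$-a.e.\ in $K\setminus\{0\}$, so that
$$
\int_A\omega^2\,dx\le\liminf_{k\to\infty}\int_A\omega_k^2\,dx\le\int_Ky^2g\,d\pi=0 .
$$
With \eqref{p1} this gives $\omega\equiv0$, a contradiction. If $\pi$ is carried by $[0,M]$ or $[-M,0]$, then $\vartheta_k\le M|\omega_k|$, and $\int_{\Omega\setminus A}|\omega_k|\,dx=|\int_{\Omega\setminus A}\omega_k\,dx|\to0$ by \eqref{p1}. We may thus take $U=\Omega$. Then $g=1$ and \eqref{p2} reads $h\le L$, again a contradiction.
\end{proof}

Each equation in \eqref{rs1} is of the form
\begin{equation}\label{lin}
\partial_tf+\dv(Bf-\kappa\nabla f)=0\ \text{ in }\Omega,\qquad (Bf-\kappa\nabla f)\cdot\mathbf n=0\ \text{ on }\partial\Omega,
\end{equation}
with $B=u-\kappa\beta(y-\omega)\nabla\psi$. For a bounded field $B$ and a datum in $L^2(\Omega)$, problem \eqref{lin} has a unique variational solution. It preserves mass and sign, and its norm in
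$$
\mathcal W(s,t):=L^2(s,t;H^1(\Omega))\cap H^1(s,t;H^1(\Omega)')
$$
is controlled by $\|f(s)\|_2$, $\|B\|_\infty$, and $t-s$. Let $G$ be the kernel of the Neumann heat semigroup $S(t)$ generated by $\kappa\Delta$. It is smooth for $t>0$ and, on bounded time intervals, satisfies \cite{EI70}
$$
G(t,x,x')+\sqrt t\,|\nabla_{x'}G(t,x,x')|\le Ct^{-1}e^{-|x-x'|^2/(Ct)} .
$$
The operator $Q(t)F(x):=\int_\Omega\nabla_{x'}G(t,x,x')\cdot F(x')\,dx'$ therefore obeys
\begin{equation}\label{Q}
\|Q(t)F\|_1\le Ct^{-1/2}\|F\|_1,\qquad\|Q(t)F\|_X\le Ct^{-1/2}\|F\|_X .
\end{equation}
Testing \eqref{lin} with solutions to the backward heat equation gives
\begin{equation}\label{duh}
f(t)=S(t-s)f(s)+\int_s^tQ(t-r)(Bf)(r)\,dr .
\end{equation}

\begin{lemma}\label{le:lin}
Let $|B|\le R$ on $(0,T)\times\Omega$.
\begin{enumerate}
\item Given $\tau>0$, there are $\Lambda>1$ and $\sigma\in(0,1)$, depending only on $\Omega$, $\kappa$, $R$, and $\tau$, such that every non-negative variational solution to \eqref{lin} on $(0,T)$ with mass one satisfies
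$$
\Lambda^{-1}\le f\le\Lambda\ \text{ on }[\tau,T)\times\overline\Omega,\qquad\|f\|_{C^\sigma([\tau,T)\times\overline\Omega)}\le\Lambda .
$$
\item If $T<\infty$ and $\mu$ is a probability measure on $\Omega$, the equation
$$
f(t)=S(t)\mu+\int_0^tQ(t-r)(Bf)(r)\,dr
$$
has a unique solution in $L^1((0,T)\times\Omega)$. It is a non-negative variational solution to \eqref{lin} on $(0,T)$ with mass one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Non-negative weak solutions to $\partial_tf=\dv(\mathsf A\nabla f+\mathsf bf)$, with bounded measurable coefficients and $\mathsf A$ uniformly elliptic, satisfy the interior parabolic Harnack inequality and interior H\"older estimates \cite{AS67}. Near $\partial\Omega$ we flatten the boundary by a map $(x_1,x_2)\mapsto(x_1,x_2-\chi(x_1))$, which has Jacobian one. The even reflection of $f$ then solves an equation of the same type, so that both estimates hold up to the boundary. If $T<\infty$, we continue $f$ beyond $T$ with $B=0$. Since $\Omega$ is connected, a chain of Harnack inequalities gives $\sup f(t)\le C\inf f(t+\tau/2)$ for $t\ge\tau/2$. The assertion follows because $\inf f(t)\le1\le\sup f(t)$.

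(2) By \eqref{Q}, the integral operator is a contraction of $L^1((0,T)\times\Omega)$ equipped with the weight $e^{-\lambda t}$, for $\lambda$ large. Let $f_k$ be the variational solution with datum $S(1/k)\mu$. Since $S(\cdot+1/k)\mu\to S(\cdot)\mu$ in $L^1((0,T)\times\Omega)$, it follows from \eqref{duh} that $f_k\to f$ in this space. By (1), $(f_k)$ is bounded in $\mathcal W(\tau,T)$ for each $\tau>0$, and we may pass to the limit in \eqref{lin}.
\end{proof}

\section{The truncated problem}\label{sec:trunc}

Assumption \eqref{hyp} is not used in this section. We first record the properties shared by all admissible pairs. They involve the Fisher information and the entropy production,
$$
I:=\iint\frac{|\nabla\rho|^2}\rho,\qquad P:=\iint\frac{|j|^2}\rho .
$$

\begin{lemma}\label{le:adm}
Let $(\rho,\beta)$ be admissible on $(0,T)$. On compact subintervals of $(0,T)$, the function $\rho$ is bounded above and below by positive constants and is H\"older continuous in $(t,x)$, uniformly in $y$. For all $t\in(0,T)$ one has $H[\rho(t)]<h$, and $D[\rho(t)]>0$ if $E[\rho(t)]>0$. The functions $E$ and $H$ are locally absolutely continuous in time and, for a.e.\ $t$,
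\begin{align}
\frac{dE}{dt}&=-\kappa\,(N+\beta D),\label{dE}\\
\frac{dH}{dt}&=-\kappa P+\kappa\beta\,(N+\beta D),\qquad P=I+2\beta N+\beta^2D,\label{dH}\\
\frac d{dt}\iint\rho\,\varphi&=-\iint j\cdot(\kappa\nabla\varphi+\varphi\,u),\qquad\varphi\in\cV .\label{dt}
\end{align}
\end{lemma}

\begin{proof}
The bounds on $\rho$ come from Lemma~\ref{le:lin}, and they imply local bounds in $\mathcal W$ which are uniform in $y$. As $\rho>0$ and $\pi$ is not a Dirac mass, none of the measures $\rho(t,x,\cdot)\pi$ is a Dirac mass. Hence $\vartheta>0$, which proves the statement on $D$, and $\rho\,\pi(\{y\})<1$. Taking logarithms in the last inequality and integrating against $\rho$ gives $H<h$, since $H$ is finite.

From $\int_K\rho\,d\pi=1$ we infer $\int_K(y-\omega)\nabla\rho\,d\pi=\nabla\omega$ and
\begin{equation}\label{jbar}
\int_Kj\,d\pi=0,\qquad\bar\jmath:=\int_Ky\,j\,d\pi=\nabla\omega+\beta\,\vartheta\,\nabla\psi .
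\end{equation}
Thus $\partial_t\omega+u\cdot\nabla\omega=\kappa\dv\bar\jmath$, and testing with $\psi$ gives \eqref{dE}. Expanding the square gives the formula for $P$, while testing \eqref{rs1} with $\log\rho$ gives $dH/dt=-\kappa(I+\beta N)$. This proves \eqref{dH}. Finally, $u\cdot\nabla\rho=u\cdot j$ because $u\cdot\nabla\psi=0$, whence \eqref{dt}.
\end{proof}

In particular, for a solution with positive energy, $\beta$ agrees a.e.\ with the continuous function $-N/D$, with which we identify it, and $dH/dt=-\kappa P$.

\begin{remark}\label{rem:no}
No solution starts from a state which maximizes $E$ among all states, such as a centred circular patch in a disc. Indeed, let $\rho$ be a solution, $t>0$, $\bar y:=\int_Ky\,d\pi$, and let $\zeta\not\equiv0$ be a bounded function on $\Omega$ with mean zero. By Lemma~\ref{le:adm}, both $\rho(t)\pm\varepsilon(y-\bar y)\zeta$ are states for small $\varepsilon>0$. One of them has larger energy than $\rho(t)$, since $E$ is strictly convex in $\omega$.
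\end{remark}

Given $d>0$ and $\rho\in X$, not necessarily a state, we define $\omega:=\int_Ky\rho\,d\pi$, $\vartheta:=\int_K(y-\omega)^2\rho\,d\pi$, then $\psi$, $u$, $N$, and $D$ as before, and
$$
\beta_d[\rho]:=-\frac N{\max\{D,d\}},\qquad\mathcal F_d[\rho]:=\big(u-\kappa\,\beta_d[\rho]\,(y-\omega)\nabla\psi\big)\rho .
$$
Owing to \eqref{N}, the maps $\beta_d:X\to\RR$ and $\mathcal F_d:X\to X^2$ are bounded and Lipschitz continuous on bounded sets.

\begin{lemma}\label{le:trunc}
For every state $\nu_0$ and every $d>0$ there is an admissible pair on $(0,\infty)$ satisfying \eqref{rs4} and $\beta=\beta_d[\rho]$. For this pair,
\begin{equation}\label{tr}
\frac{dH}{dt}\le-\kappa P,\qquad I\le P+\frac{2C_1^2}D,\qquad\left|\frac{dE}{dt}\right|\le\kappa\,C_1\,\mathbf 1_{\{D<d\}} .
\end{equation}
\end{lemma}

\begin{proof}
We disintegrate $\nu_{0,x}(dy)\,dx=\mu_y(dx)\,\pi(dy)$, with probability measures $\mu_y$, and set $\rho^0(t,\cdot,y):=S(t)\mu_y$. Then $\rho^0\in C((0,\infty);X)$ is non-negative and
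\begin{equation}\label{rho0}
\int_Kg\,\rho^0(t)\,d\pi=S(t)\int_Kg\,d\nu_0,\qquad g\in C(K).
\end{equation}
In particular $\|\rho^0(t)\|_X=1$. By \eqref{Q}, there is $T_d>0$, independent of $\nu_0$, such that the right-hand side of
\begin{equation}\label{mild}
\rho(t)=\rho^0(t)+\int_0^tQ(t-s)\,\mathcal F_d[\rho(s)]\,ds
\end{equation}
defines a contraction of the ball of radius $2$ in $C_b((0,T_d];X)$. Its fixed point $\rho$ satisfies $\|\rho(t)-\rho^0(t)\|_X\le C\sqrt t$, so that \eqref{rs4} follows from \eqref{rho0}. By Fubini's theorem and Lemma~\ref{le:lin}(2), for a.e.\ $y$ the function $\rho(\cdot,\cdot,y)$ is a non-negative variational solution to \eqref{rs1}--\eqref{rs2} with mass one and with $\beta=\beta_d[\rho]$.

Let $w:=\int_K\rho\,d\pi-1$. Then $\int_K\mathcal F_d[\rho]\,d\pi=u+(u+\kappa\beta\omega\nabla\psi)w$, and $Q(t)u=0$ since $u$ is divergence-free and tangent to $\partial\Omega$. Integrating \eqref{mild} in $y$ thus gives
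$$
\|w(t)\|_\infty\le C\int_0^t(t-s)^{-1/2}\|w(s)\|_\infty\,ds,
$$
whence $w=0$ and $\rho(t)$ is a state. We now repeat the construction from $\rho(T_d)$, and so on. The new data belong to $L^2(\Omega)$ for a.e.\ $y$, so the pieces join into a variational solution on $(0,\infty)$.

Finally, $N+\beta D$ vanishes if $D\ge d$ and is bounded by $|N|$ in absolute value. Also, $\beta(N+\beta D)=\beta^2(D-\max\{D,d\})\le0$ and $|\beta N|\le C_1^2/D$. Hence \eqref{tr} follows from \eqref{dE} and \eqref{dH}.
\end{proof}

Lemma~\ref{le:nondeg} says nothing about an unmixed state. In its neighbourhood we control $1/D$ by the entropy production instead.

\begin{lemma}\label{le:prod}
Let $(\rho,\beta)$ be admissible. For a.e.\ $t$,
\begin{equation}\label{DP1}
|a_\phi[\omega]|\le\|\phi\|_\infty\sqrt{DP},\qquad\phi\in C_c^\infty(\Omega).
\end{equation}
If $\omega_0\in L^\infty(\Omega)$ is not a monotone steady flow, there are $r,c_0>0$, depending only on $\Omega$ and $\omega_0$, such that
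\begin{equation}\label{DP2}
DP\ge c_0\quad\text{for a.e. $t$ with }\|\omega(t)-\omega_0\|_2\le r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{jbar}, $\bar\jmath=\int_K(y-\omega)j\,d\pi$. The Cauchy--Schwarz inequality then gives $|\int_\Omega\bar\jmath\cdot Y\,dx|\le\sqrt{DP}$ for every vector field $Y$ with $|Y|\le|\nabla\psi|$. Let $|\phi|\le1$. The choice $Y=\phi u$ yields \eqref{DP1}, and the choice $Y=\phi\nabla\psi$ yields
\begin{equation}\label{DP3}
\Big|\,b_\phi[\omega]+\beta\int_\Omega\phi\,\vartheta\,|\nabla\psi|^2\,dx\Big|\le\sqrt{DP}.
\end{equation}
The functionals $a_\phi$ and $b_\phi$ are continuous on $L^2(\Omega)$. If $\omega_0$ is not steady, \eqref{DP2} therefore follows from \eqref{DP1}. Otherwise there are $\phi_\pm$ with values in $[0,1]$ such that $b_{\phi_+}[\omega_0]>0>b_{\phi_-}[\omega_0]$. Using \eqref{DP3} with $\phi_+$ when $\beta\ge0$ and with $\phi_-$ when $\beta<0$, we get $\sqrt{DP}\ge\min\{b_{\phi_+}[\omega],-b_{\phi_-}[\omega]\}$, and \eqref{DP2} follows again.
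\end{proof}

The next lemma gives estimates near $t=0$ which do not depend on the truncation. The differential inequality for the entropy is in the spirit of Nash \cite{Na58}.

\begin{lemma}\label{le:layer}
Let $\nu_0$ be as in Theorem~\ref{th:main}{\rm(b)}. There are $t_0,c,C>0$ and a function $\varepsilon$ with $\varepsilon(t)\to0$ as $t\to0$, all independent of $d$, such that the pair given by Lemma~\ref{le:trunc} satisfies, for $0<t\le t_0$,
\begin{gather}
e^{-H[\rho(t)]}\ge e^{-h}+c\,t,\qquad\int_0^t\sqrt P\,ds\le C\,t^{1/4},\label{l1}\\
W(t):=\iint|y-\omega_0(x)|^2\rho(t)\le\varepsilon(t),\qquad E[\rho(t)]\ge\tfrac12E[\nu_0]>0 .\label{l2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\omega_0\not\equiv0$, we have $E[\nu_0]>0$. We decrease the radius $r$ of Lemma~\ref{le:prod} so that $E\ge E[\nu_0]/2$ when $\|\omega-\omega_0\|_2\le r$. Let $t_d\in(0,1]$ be the largest time such that $\|\omega(t)-\omega_0\|_2\le r$ on $(0,t_d]$. On this interval, \eqref{DP2}, \eqref{tr}, and the upper bound on $D$ give
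\begin{equation}\label{l3}
1+I\le CP .
\end{equation}
By Jensen's inequality and the inequality $\|v\|_4^4\le C\|v\|_2^2\|v\|_{H^1}^2$ applied to $v=\sqrt{\rho(t,\cdot,y)}$,
$$
e^H\le\iint\rho^2\le C(1+I).
$$
Consequently $\frac d{dt}e^{-H}\ge\kappa Pe^{-H}\ge c$ on $(0,t_d)$. As $H<h$ at all positive times, this proves the first inequality in \eqref{l1} for $t\le t_d$. In particular $H[\rho(s)]\le\log(1/cs)\le Cs^{-1/2}$, and, since $H\ge0$,
$$
\int_s^{2s}\sqrt P\,dt\le\Big(\frac s\kappa\,H[\rho(s)]\Big)^{1/2}\le Cs^{1/4}.
$$
Summing over $s=2^{-i}t$, $i\ge1$, gives the second inequality in \eqref{l1} for $t\le t_d$.

Next, $\iint y^2\rho=\int_Ky^2\,d\pi=\|\omega_0\|_2^2$. For $\zeta\in C^1(\overline\Omega)$, we use \eqref{dt} with $\varphi=y\zeta(x)$ and the bound $\iint|j|\le\sqrt P$ to obtain
$$
\|\omega(t)-\omega_0\|_2^2\le W(t)=2\int_\Omega\omega_0\,(\omega_0-\omega(t))\,dx\le4M\|\omega_0-\zeta\|_1+C\|\zeta\|_{C^1}t^{1/4}
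$$
for $t\le t_d$. The infimum $\varepsilon(t)$ of the right-hand side over $\zeta$ is non-decreasing and tends to zero with $t$. If $t_0\in(0,1)$ is such that $\varepsilon(t_0)<r^2$, the continuity of $\omega$ in $L^2(\Omega)$ forces $t_d>t_0$.
\end{proof}

\section{Existence}\label{sec:exist}

We now prove the existence statements of Theorem~\ref{th:main}, and then Proposition~\ref{pr:gen}. We write $E_0:=E[\nu_0]$, which is positive in all cases.

\begin{proof}[Existence in case {\rm(a)}]
We apply Lemma~\ref{le:trunc} with $d=D[\nu_0]/2$. By \eqref{rs4}, $D[\rho(t)]\to D[\nu_0]$ and $E[\rho(t)]\to E_0$ as $t\to0$. Hence $D>d$ on some interval $(0,t_1]$, on which $E=E_0$ by \eqref{tr}. Lemma~\ref{le:adm} gives $L:=H[\rho(t_1)]<h$. From time $t_1$ on, we use instead the pair given by Lemma~\ref{le:trunc} with datum $\rho(t_1)$ and truncation level $d':=m(E_0,L)/2$. The resulting pair is admissible on $(0,\infty)$, and $H\le L$ for $t\ge t_1$. As long as $D\ge d'$ we have $E=E_0$, and thus $D\ge2d'$ by Lemma~\ref{le:nondeg}. This applies at $t_1$ and $D$ is continuous, so that $D\ge2d'$ and $E=E_0$ on $[t_1,\infty)$.
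\end{proof}

\begin{proof}[Existence in case {\rm(b)}]
Let $(\rho_k,\beta_k)$ be given by Lemma~\ref{le:trunc} with $d=1/k$, and let $s\in(0,t_0/2)$. By Lemma~\ref{le:layer}, on $[s,t_0]$ we have
$$
E[\rho_k]\ge E_0/2,\qquad H[\rho_k]\le L_s:=-\log\big(e^{-h}+cs\big)<h .
$$
Lemma~\ref{le:nondeg} gives $D[\rho_k]\ge m(E_0/2,L_s)$ there. Thus, for large $k$, the truncation is inactive on $[s,t_0]$, the energy is constant on this interval, and $\beta_k$ is bounded on it independently of $k$.

By Lemma~\ref{le:lin}, $(\rho_k)$ is bounded in $L^2(\pi;\mathcal W(2s,t_0))$, and its first two moments in $y$ are equicontinuous on $[2s,t_0]\times\overline\Omega$. We extract a subsequence such that, for every $s$, $\rho_k$ converges weakly in this space to some $\rho$ and the two moments converge uniformly. Then $\rho_k(t)\rightharpoonup\rho(t)$ in $L^2(\Omega\times K)$ for each $t\in(0,t_0]$, so that $\rho(t)$ is a state. Since $N$ and $D$ depend continuously on the two moments, $\beta_k$ converges locally uniformly in $(0,t_0]$ to $\beta:=-N[\rho]/D[\rho]$, and so do the drifts in \eqref{lin}. We may therefore pass to the limit in the equations, and $(\rho,\beta)$ is admissible on $(0,t_0)$ with constant energy.

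The bound $W\le\varepsilon$ in \eqref{l2} is preserved in the limit. It implies \eqref{rs4}, because each $g\in C(K)$ is uniformly continuous. In turn, \eqref{rs4} shows that the constant value of the energy is $E_0$. As $D[\rho(t_0)]>0$, case (a) continues the solution to $(0,\infty)$.
\end{proof}

Consider now any solution on $(0,\infty)$ in case (a) or (b), and let $\tau>0$. By Lemma~\ref{le:adm}, $H$ is non-increasing and $H[\rho(\tau/2)]<h$. Lemma~\ref{le:nondeg} and \eqref{N} then bound $1/D$ and $\beta$ on $[\tau/2,\infty)$. By Lemma~\ref{le:lin}, there are $\Lambda>1$ and $\sigma\in(0,1)$ such that, for $t\ge\tau$ and a.e.\ $y$,
\begin{equation}\label{unif}
D[\rho(t)]\ge\Lambda^{-1},\qquad\Lambda^{-1}\le\rho(t,\cdot,y)\le\Lambda,\qquad\|\rho(t,\cdot,y)\|_{C^\sigma(\overline\Omega)}\le\Lambda .
\end{equation}
This proves the bounds stated in Theorem~\ref{th:main}.

\begin{proof}[Proof of Proposition~\ref{pr:gen}]
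Let $(\rho_k,\beta_k)$ be as in case (b). Lemma~\ref{le:layer} still applies and, with \eqref{tr}, gives
\begin{equation}\label{g1}
\sup_{t\ge s}H[\rho_k(t)]+\int_s^\infty P_k\,dt\le C(s),\qquad s>0 .
\end{equation}
By \eqref{dt}, \eqref{l1}, and \eqref{g1}, the curves $t\mapsto\rho_k(t)\,dx\,d\pi$ are uniformly equicontinuous on $[0,\infty)$ for the weak topology of probability measures on $\overline\Omega\times K$. A subsequence converges locally uniformly in time. For $t>0$ the limit is a state of finite entropy, with density $\rho(t)$, and \eqref{rs4} follows from \eqref{l2} as before.

Each $a_\phi$ is weakly-$*$ continuous on $\{|\omega|\le M\}$. Let $T_*\in(0,\infty]$ be the first time at which $\omega(t)$ is steady, and let $0<s<T<T_*$. We cover $[s,T]$ by finitely many intervals, on each of which some $|a_\phi[\omega(t)]|$ is bounded away from zero. Then \eqref{DP1} gives $D_kP_k\ge c>0$ on $[s,T]$ for large $k$, and \eqref{tr} and \eqref{g1} yield
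\begin{equation}\label{g2}
\int_s^T\Big(\frac1{D_k}+I_k\Big)dt\le C .
\end{equation}
The set $\{D_k<1/k\}\cap[s,T]$ thus has measure at most $C/k$, and \eqref{rs3} follows from \eqref{tr} and \eqref{rs4}.

Since $\|\nabla\langle g\rangle_k\|_2^2\le\|g\|_\infty^2I_k$, each moment converges weakly in $L^2(s,T;H^1(\Omega))$. It also converges in $H^1(\Omega)'$ at each time. By interpolation, it converges strongly in $L^2((s,T)\times\Omega)$, and so does its trace on $(s,T)\times\partial\Omega$. After a further extraction, $N_k\to N$ and $D_k\to D$ a.e.\ in $(0,T_*)$. By \eqref{g2} and Fatou's lemma, $1/D\in L^1(s,T)$. Hence $\beta_k\to\beta:=-N/D\in L^1(s,T)$ a.e. In \eqref{weak}, written for $\rho_k$, the term containing $\beta_k$ converges for a.e.\ $t$. It is bounded by $C|\beta_k|\sqrt{D_k}\le C/\sqrt{D_k}$, which is bounded in $L^2(s,T)$, and so it converges in $L^1(s,T)$. The other terms pass to the limit directly, and \eqref{weak} follows.

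If $T_*<\infty$, then $\omega(t)$ converges weakly-$*$ to the steady flow $\omega(T_*)$. If $T_*=\infty$, the function $t\mapsto a_\phi[\omega(t)]$ is uniformly continuous, and belongs to $L^2(1,\infty)$ by \eqref{DP1} and \eqref{g1}. It therefore tends to zero.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

Let $D[\nu_0]>0$, let $(\rho_i,\beta_i)$, $i=1,2$, be two solutions on $(0,\infty)$, and fix $T>0$. By Lemma~\ref{le:adm} and \eqref{rs4}, the functions $D[\rho_i]$ are continuous and positive on $[0,T]$. They are thus bounded below by some $d>0$, so that $\beta_i=\beta_d[\rho_i]$ on $(0,T]$. Formula \eqref{duh} then reads
$$
\rho_i(t)=S(t-s)\rho_i(s)+\int_s^tQ(t-r)\,\mathcal F_d[\rho_i(r)]\,dr,\qquad0<s<t\le T .
$$
Since $\|\rho_i(r)\|_X=1$, the integral converges in $X$ as $s\to0$. By \eqref{rs4} and \eqref{rho0}, the first term converges to $\rho^0(t)$ after integration against any $g\in C(K)$. Hence both $\rho_1$ and $\rho_2$ solve \eqref{mild}. Subtracting, and using \eqref{Q} and the Lipschitz continuity of $\mathcal F_d$, we find
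$$
\|(\rho_1-\rho_2)(t)\|_X\le C\int_0^t(t-s)^{-1/2}\,\|(\rho_1-\rho_2)(s)\|_X\,ds,\qquad0<t\le T .
$$
The singular Gronwall lemma gives $\rho_1=\rho_2$, and then $\beta_1=\beta_2$.

\begin{remark}
Neither this argument nor the first step of the existence proof in case {\rm(a)} uses \eqref{hyp}. A state with $D[\nu_0]>0$ thus generates a unique local solution for every $\pi$.
\end{remark}

\section{Convergence to equilibrium}\label{sec:conv}

We follow the method of {\L}ojasiewicz \cite{Lo63} and Simon \cite{Si83}. It applies in spite of the Euler transport term because, by \eqref{dt}, this term is controlled by the flux $j$.

Given $\Lambda$ and $\sigma$, let $\cK$ be the set of states with energy $E_0$ which satisfy the three bounds in \eqref{unif}. For $\rho\in\cK$ we put $\beta[\rho]:=-N/D$ and compute $P[\rho]$ with this value of $\beta$, with $P[\rho]:=\infty$ if $\rho\notin\cV$. Let $f$ be the difference of two elements of $\cK$. Testing $f(\cdot,y)$ with a smooth probability density on $\Omega$ concentrated at scale $r\le1$ gives $\|f\|_X\le C(r^\sigma+r^{-2}\|f\|_{\cV'})$. Optimizing in $r$, we obtain
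\begin{equation}\label{interp}
|\beta[\rho]-\beta[\tilde\rho]|+\|\rho-\tilde\rho\|_X\le C\,\|\rho-\tilde\rho\|_{\cV'}^{\sigma/(2+\sigma)},\qquad\rho,\tilde\rho\in\cK .
\end{equation}
Differences of elements of $\cK$ belong to the space $L_0$ of those $f\in L^2(\Omega\times K)$ whose two marginals vanish. The orthogonal projection onto $L_0$ is
$$
\Pi f=f-\int_\Omega f\,dx-\int_Kf\,d\pi+\iint f .
$$
It is bounded on $L^\infty$, and its kernel consists of the functions $a(x)+\alpha(y)$.

\begin{lemma}\label{le:comp}
For $\rho\in\cK$, the function $\Gamma[\rho]:=\Pi(\log\rho+\beta[\rho]\,y\,\psi)$ satisfies
\begin{equation}\label{Gam}
\|\Gamma[\rho]\|^2\le C\,P[\rho].
\end{equation}
Every sequence $(\rho_k)$ in $\cK$ with $P[\rho_k]\to0$ has a subsequence which converges in $L^2(\Omega\times K)$ to a Gibbs state in $\cK$.
\end{lemma}

\begin{proof}
Let $\rho\in\cK\cap\cV$ and $v:=\log\rho+\beta y\psi$. Then $j/\rho=\nabla v-\beta\omega\nabla\psi$, where the last term does not depend on $y$. Hence
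$$
\Lambda P\ge\iint|\nabla v-\beta\omega\nabla\psi|^2\ge\iint\Big|\nabla\Big(v-\int_Kv\,d\pi\Big)\Big|^2,
$$
and the Poincar\'e--Wirtinger inequality in $x$ gives \eqref{Gam}.

Along a subsequence, $\beta_k:=\beta[\rho_k]$ converges and $\psi_k$ converges uniformly. By \eqref{Gam}, $(\Pi\log\rho_k)$ is then a Cauchy sequence in $L^2$. So is $(\rho_k)$, because
$$
\Lambda^{-1}\|\rho_k-\rho_l\|^2\le\iint(\rho_k-\rho_l)(\log\rho_k-\log\rho_l)=\iint(\rho_k-\rho_l)\,\Pi(\log\rho_k-\log\rho_l).
$$
By \eqref{interp}, its limit $\rho_*$ belongs to $\cK$ and satisfies $\Gamma[\rho_*]=0$. Thus $\log\rho_*=a(x)+\alpha(y)-\beta[\rho_*]y\psi_*$ with $a$ and $\alpha$ bounded, and the condition $\int_K\rho_*\,d\pi=1$ gives \eqref{gibbs}.
\end{proof}

Conversely, a Gibbs state has $j=0$ and is a stationary solution. If it belongs to $\cK$, its inverse temperature is $\beta[\rho]$ and $\Gamma[\rho]=0$.

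\begin{lemma}\label{le:loj}
Let $\rho_*\in\cK$ be a Gibbs state. There are $\theta\in(0,1/2)$ and $\eta,C>0$ such that
\begin{equation}\label{loj}
|H[\rho]-H[\rho_*]|^{1-\theta}\le C\sqrt{P[\rho]}\qquad\text{for all }\rho\in\cK\text{ with }\|\rho-\rho_*\|_{\cV'}\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_*:=\beta[\rho_*]$, let $(\lambda_i,e_i)_{i\ge1}$ be the eigenvalues and normalized eigenfunctions of the Dirichlet Laplacian, and fix $n$ such that $(|\beta_*|+1)M^2/\lambda_{n+1}\le1/(4\Lambda)$. For $f\in L^2(\Omega\times K)$ we set $\ell_i[f]:=\lambda_i^{-1/2}\iint y\,e_if$ and $\ell:=(\ell_1,\dots,\ell_n)$, so that $E[f]=\frac12\sum_{i\ge1}\ell_i[f]^2$. For $q=(\xi,b)\in\RR^n\times\RR$ with $|b-\beta_*|\le1$, define
$$
\cL_q[\rho]:=H[\rho]+b\Big(E[\rho]-E_0-\frac12\,|\ell[\rho]-\xi|^2\Big).
$$
On the convex set of states with $1/(2\Lambda)\le\rho\le2\Lambda$, its second variation satisfies
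\begin{equation}\label{conv}
\cL_q''[\rho](f,f)=\iint\frac{f^2}\rho+b\sum_{i>n}\ell_i[f]^2\ge\frac{\|f\|^2}{4\Lambda}.
\end{equation}
Its projected gradient is
$$
\Psi(\rho,q):=\Pi\Big(\log\rho+b\,y\,\Big(\psi-\sum_{i\le n}\lambda_i^{-1/2}(\ell_i[\rho]-\xi_i)\,e_i\Big)\Big).
$$
For $\rho\in\cK$ and $q[\rho]:=(\ell[\rho],\beta[\rho])$ we have
\begin{equation}\label{qrho}
\cL_{q[\rho]}[\rho]=H[\rho],\qquad\Psi(\rho,q[\rho])=\Gamma[\rho].
\end{equation}
In particular $\Psi(\rho_*,q_*)=0$, where $q_*:=q[\rho_*]$.

Let $L_0^\infty:=L_0\cap L^\infty$. The map $(f,q)\mapsto\Psi(\rho_*+f,q)$ is real analytic from a neighbourhood of $(0,q_*)$ in $L_0^\infty\times\RR^{n+1}$ to $L_0^\infty$. Its derivative in $f$ at $(0,q_*)$ is
$$
Tf=\Pi\Big(\frac f{\rho_*}+\beta_*\,y\,\psi^\sharp\Big),\qquad\psi^\sharp:=\sum_{i>n}\lambda_i^{-1/2}\ell_i[f]\,e_i\in H^2(\Omega)\subset L^\infty(\Omega).
$$
By \eqref{conv} and the Lax--Milgram theorem, $T$ is an isomorphism of $L_0$. If $f\in L_0$ and $Tf$ is bounded, then $f=\rho_*(w+a(x)+\alpha(y))$ with $w$ bounded, $a\in L^2(\Omega)$, and $\alpha\in L^2(\pi)$. The condition $\int_Kf\,d\pi=0$ gives $|a|\le\|w\|_\infty+\Lambda\|\alpha\|_{L^1(\pi)}$, and the condition $\int_\Omega f\,dx=0$ bounds $\alpha$ in the same way. So $T$ is also an isomorphism of $L_0^\infty$. The analytic implicit function theorem provides an analytic map $q\mapsto R(q)\in\rho_*+L_0^\infty$, defined near $q_*$, such that
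$$
R(q_*)=\rho_*,\qquad\Psi(R(q),q)=0,\qquad\frac1{2\Lambda}\le R(q)\le2\Lambda .
$$
The function $\Phi(q):=\cL_q[R(q)]$ is real analytic, $\Phi(q_*)=H[\rho_*]$, and
$$
\nabla\Phi(q)=\Big(b\,(\ell[R(q)]-\xi),\ E[R(q)]-E_0-\frac12\,|\ell[R(q)]-\xi|^2\Big).
$$
By the gradient inequality for real analytic functions of finitely many variables \cite{Lo63}, there is $\theta\in(0,1/2)$ such that $|\Phi(q)-\Phi(q_*)|^{1-\theta}\le C|\nabla\Phi(q)|$ near $q_*$.

Now let $\rho$ be as in \eqref{loj} and $q:=q[\rho]$. By \eqref{interp}, $q$ is close to $q_*$ if $\eta$ is small. It follows from \eqref{conv} and \eqref{qrho} that
$$
\|\rho-R(q)\|\le4\Lambda\|\Gamma[\rho]\|,\qquad0\le H[\rho]-\Phi(q)\le\|\Gamma[\rho]\|\,\|\rho-R(q)\| .
$$
Since $\xi=\ell[\rho]$ and $E_0=E[\rho]$, we also have $|\nabla\Phi(q)|\le C\|\rho-R(q)\|$. Therefore, by \eqref{Gam},
$$
|\Phi(q)-H[\rho_*]|^{1-\theta}\le C\sqrt{P[\rho]},\qquad|H[\rho]-\Phi(q)|^{1/2}\le C\sqrt{P[\rho]} .
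$$
As $H[\rho]-\Phi(q)$ is bounded and $1-\theta>1/2$, these two inequalities imply \eqref{loj}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Choose $\cK$ according to \eqref{unif} with $\tau=1$. Since $dH/dt=-\kappa P$ and $H\ge0$, there are times $t_k\to\infty$ with $P[\rho(t_k)]\to0$. By Lemma~\ref{le:comp}, we may assume that $\rho(t_k)$ converges in $L^2$ to a Gibbs state $\rho_*\in\cK$. Then $z(t):=H[\rho(t)]-H[\rho_*]$ decreases to zero. Also, \eqref{dt} and \eqref{unif} give $\|\partial_t\rho\|_{\cV'}\le C\sqrt P$. If $z$ vanishes at some time, then $P=0$ and $\rho=\rho_*$ from that time on. Otherwise, as long as $\|\rho(t)-\rho_*\|_{\cV'}\le\eta$, Lemma~\ref{le:loj} gives
\begin{equation}\label{length}
\|\partial_t\rho\|_{\cV'}\le C\sqrt P\le C\,P\,z^{\theta-1}=-C_2\,\frac d{dt}z^\theta .
\end{equation}
We fix $k$ such that $\|\rho(t_k)-\rho_*\|_{\cV'}+C_2\,z(t_k)^\theta<\eta$. Integrating \eqref{length} shows that $\|\rho(t)-\rho_*\|_{\cV'}<\eta$ for all $t\ge t_k$. Thus \eqref{loj} and \eqref{length} hold on $[t_k,\infty)$, and there
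$$
\|\rho(t)-\rho_*\|_{\cV'}\le C_2\,z(t)^\theta,\qquad z'\le-c\,z^{2-2\theta}.
$$
The second inequality gives $z(t)\le Ct^{-1/(1-2\theta)}$, and \eqref{rate} follows from the first one and \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:min}]
By Lemma~\ref{le:adm}, $H_{\min}<h$. Fix $L\in(H_{\min},h)$ and consider the Gibbs states with energy $E_0$ and entropy at most $L$. They are stationary solutions, so that Lemma~\ref{le:nondeg}, \eqref{N}, and Lemma~\ref{le:lin} place all of them in a single set $\cK$. By Lemma~\ref{le:comp}, any sequence of such states has a convergent subsequence, and by Lemma~\ref{le:loj} the entropy is eventually constant along it. Hence $H$ takes finitely many values on these states. We choose $\delta\in(0,L-H_{\min})$ such that none of these values lies in $(H_{\min},H_{\min}+\delta)$. If $H[\rho(t)]<H_{\min}+\delta$ for some $t>0$, then $H_{\min}\le H[\rho_*]<H_{\min}+\delta$, and therefore $H[\rho_*]=H_{\min}$.
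\end{proof}

\end{document}
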